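# Dense ergodic measures force generic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwietniak, Łącka and Oprocha proved that asymptotic average shadowing gives a generic point for every invariant measure. We show that no tracing property is needed: density of the ergodic measures suffices. Under an entropy version of density we compute the Bowen entropy of every saturated set. The results apply to all systems with the average shadowing property or the approximate product property. We also show that average shadowing does not imply asymptotic average shadowing, answering a question of Kulczycki, Kwietniak and Oprocha.

## 1. Introduction

Let $T$ be a continuous self-map of a metric space $(X,\rho)$ with $\rho\le1$. The space is compact, except in Theorem A and Section 2, where it need only be complete and separable. Let $\mathcal M_T$ be the space of invariant Borel probability measures with the weak topology, and put
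$$E_n(x)=\frac1n\sum_{i<n}\delta_{T^ix}.$$
Throughout, $K$ denotes a nonempty closed connected subset of $\mathcal M_T$. The *saturated set* $G_K$ consists of the points $x$ for which the set of limit points of $(E_n(x))$ equals $K$. Thus $G_\mu=G_{\{\mu\}}$ is the set of generic points of $\mu$. We write $h(\mu)$ for measure-theoretic entropy and $h_{\rm top}$ for Bowen's entropy of a subset.

### Definitions

A sequence $(x_i)$ is a *$\delta$-average pseudo-orbit* if the average of $\rho(Tx_i,x_{i+1})$ over every sufficiently long interval is less than $\delta$. Its *tracing error* by $y\in X$ is $\limsup_n\frac1n\sum_{i<n}\rho(T^iy,x_i)$.

- The *average shadowing property* (ASP) says that for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-average pseudo-orbit can be traced with error less than $\varepsilon$.
- The *asymptotic average shadowing property* (AASP) says that every sequence with $\frac1n\sum_{i<n}\rho(Tx_i,x_{i+1})\to0$ can be traced with error $0$. It implies ASP [WOC].
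- Either property holds *relatively* if it holds for $(X_0,T^r)$, where $X_0$ is closed, $T^rX_0\subset X_0$ and $X=\bigcup_{a<r}T^{-a}X_0$. This includes $X_0=X$, and also a piece of a regular periodic decomposition.
- The *approximate product property* [PS1] says the following. For every $\varepsilon>0$ and all large $n$, every sequence $(x_i)$ admits $y\in X$ and times $0=\tau_0<\tau_1<\cdots$ with $n\le\tau_{i+1}-\tau_i\le(1+\varepsilon)n$ such that, for each $i$, we have $\rho(T^{\tau_i+j}y,T^jx_i)\le\varepsilon$ for all but at most $\varepsilon n$ values of $j<n$. It is weaker than the $g$-almost product property of [PS2].

Ergodic measures are *entropy dense* if every $\mu\in\mathcal M_T$ is a limit of ergodic $\nu_k$ with $\liminf h(\nu_k)\ge h(\mu)$. The *uniform separation property* is recalled in Section 5. It holds for expansive and for asymptotically $h$-expansive maps [PS2, Theorem 3.1].

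### Known results

Sigmund [S] proved that $G_K\neq\emptyset$ for all $K$ under periodic specification. Kwietniak, Łącka and Oprocha [KŁO, §5] proved it under AASP on a piece of a regular periodic decomposition. Dong, Tian and Yuan [DTY] independently treated AASP. Gelfert and Kwietniak [GK] proved it on Polish spaces when a linkable family of periodic orbits approximates all ergodic measures.

Density of ergodic measures has been obtained as a separate consequence of such hypotheses [GK, PS1, BJK]. For surjective systems with ASP it follows from [BJK], as observed in [CK].

Bowen [B] proved $h_{\rm top}(G_\mu)=h(\mu)$ for ergodic $\mu$. Pfister and Sullivan [PS2] extended this to all invariant measures under the $g$-almost product property; see also [FLP]. Assuming uniform separation as well, they proved $h_{\rm top}(G_K)=\inf_Kh$. There are versions localized to open sets [HTW], and versions for flows approximated by subsystems with specification [HTWZ]. All these results on non-ergodic measures construct points by gluing orbit segments.

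### New results

**Theorem A.** *Let $X$ be complete and separable. Let $\mathcal E$ be a set of ergodic measures whose closure in $\mathcal M_T$ is convex, and let $K\subset\overline{\mathcal E}$. Then $G_K$ meets every open set that has positive measure for some member of $\mathcal E$.*

*In particular, if the ergodic measures are dense in $\mathcal M_T$, then every $G_K$ is nonempty and every invariant measure has a generic point.*

For a finite continuous partition of unity $\Phi$, let $h_\Phi(\mu)$ be the entropy of Ghys, Langevin and Walczak [GLW], defined in Section 3. It measures entropy at finite resolution, and $\sup_\Phi h_\Phi=h$. Consider the following condition.

> **(ED)** For every $\Phi$ and every $\mu\in\mathcal M_T$ there are ergodic $\nu_k\to\mu$ with $h_\Phi(\nu_k)\to h_\Phi(\mu)$.

**Theorem B.** *Assume (ED). For every $K$, and every open set $U$ that has positive measure for some invariant measure,*
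$$h_{\rm top}(G_K\cap U)=\sup_\Phi\ \inf_{\mu\in K}h_\Phi(\mu).$$
*In particular, $h_{\rm top}(G_\mu)=h(\mu)$ for every $\mu\in\mathcal M_T$.*

**Theorem C.** *Condition (ED) holds in each of the following cases.*

1. *Ergodic measures are entropy dense and $T$ has uniform separation. In this case the value in Theorem B equals $\inf_Kh$.*
2. *$T$ has relative ASP or the approximate product property.*

Case 1 replaces the tracing hypothesis in the Pfister–Sullivan formula by entropy density. For example, the formula holds for every subshift with entropy-dense ergodic measures. Case 2 contains the theorem of [KŁO], weakens its hypothesis, and determines the entropy of the set that [KŁO] shows to be nonempty. Case 2 needs no surjectivity, expansiveness or finiteness of entropy. In this generality the supremum and infimum in Theorem B cannot be interchanged (Remark 6).

The weakening from AASP to ASP is strict.

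**Theorem D.** *There is a mixing subshift on three symbols, with dense periodic points, that has ASP but not AASP.*

This answers [KKO, Question 10.3] negatively. Can and Trilles [CT] had reduced that question, for surjective systems, to Besicovitch completeness.

Our method is to move through ergodic measures in small convex steps. A maximal inequality shows that a positive-measure set of points with a prescribed finite history survives each step, however small its measure is.

## 2. Constructing points without tracing

Choose continuous functions $f_i:X\to[0,1]$ such that
$$d(\mu,\nu)=\sum_{i\ge1}2^{-i}\Big|\int f_i\,d\mu-\int f_i\,d\nu\Big|$$
metrizes weak convergence. Then $d\le1$, $d$ is jointly convex, and
$$d(E_n(T^ix),E_n(T^jx))\le|i-j|/n.\tag{1}$$

Fix closed sets $Z_n\subset X$, $n\ge1$, which our point will eventually avoid. For Theorem A they are all empty. Define
$$\mathcal G(\nu,r,N)=\{x:\ d(E_n(x),\nu)<r\text{ and }x\notin Z_n\text{ for all }n\ge N\},$$
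$$B(M,L)=\bigcup_{0\le j<M}\ \bigcup_{n\ge L}T^{-j}Z_n.$$

**Lemma 1.** *Let $\nu$ be ergodic, $0<t\le1/4$, and $U$ open with $\nu(U\cap\mathcal G(\nu,t,N))>0$. Then there is $M$ with the following property. For every $L\ge\max(N,M/t)$ and $\mu\in\mathcal M_T$, the measure $(1-t)\nu+t\mu$ has a neighbourhood $\mathcal N$ in $\mathcal M_T$ such that*
$$\lambda\in\mathcal N,\quad\lambda(B(M,L))\le\tfrac14\quad\Longrightarrow\quad\lambda(U\cap\mathcal G(\nu,9t,N))>0.$$

*Proof.* Put $F=U\cap\mathcal G(\nu,t,N)$. By the ergodic theorem we can choose $M$ so that
$$\nu\Big(\bigcup_{j<M}T^{-j}F\Big)>\frac34\qquad\text{and}\qquad\int\varphi\,d\nu<t,\quad\text{where }\varphi(x)=d(E_M(x),\nu).$$
Given $L$, the set
$$O=\{x\in U:\ d(E_n(x),\nu)<t\text{ and }x\notin Z_n\text{ for }N\le n\le L\}$$
is open and contains $F$. Put $W=\bigcup_{j<M}T^{-j}O$ and
$$\mathcal N=\Big\{\lambda\in\mathcal M_T:\ \lambda(W)>\tfrac12,\ \int\varphi\,d\lambda<2t\Big\}.$$
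This set is open. It contains $(1-t)\nu+t\mu$, because $(1-t)\nu(W)>9/16$ and $\varphi\le1$.

Let $\lambda\in\mathcal N$ satisfy $\lambda(B(M,L))\le1/4$. By the maximal ergodic inequality, the set
$$\Delta=\Big\{x:\ \sup_n\frac1n\sum_{i<n}\varphi(T^ix)>8t\Big\}$$
has $\lambda(\Delta)<1/4$. Hence $W'=W\setminus(\Delta\cup B(M,L))$ has positive $\lambda$-measure.

Take $x\in W'$ and $j<M$ with $y=T^jx\in O$. We claim that $y\in\mathcal G(\nu,9t,N)$. The conditions for $N\le n\le L$ hold because $y\in O$. For $n>L$ we have $y\notin Z_n$, since $x\notin B(M,L)$. Moreover,
$$\frac1M\sum_{l<M}E_n(T^lx)=\frac1n\sum_{i<n}E_M(T^ix),$$
so (1) and convexity give
$$d(E_n(y),\nu)\le\frac Mn+\frac1n\sum_{i<n}\varphi(T^ix)<9t.$$
Thus $W'\subset\bigcup_{j<M}T^{-j}(U\cap\mathcal G(\nu,9t,N))$. The conclusion follows from invariance of $\lambda$. ∎

**Proposition 2.** *Let $\mathcal E$ be a set of ergodic measures and let $0<t_*\le1/4$. Assume:*

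*(a) $\nu(\limsup_nZ_n)=0$ for every $\nu\in\mathcal E$.*

*(b) For all $\nu\in\mathcal E$, $\mu\in K$, $t\in(0,t_*]$ and $M\ge1$, and all sufficiently large $L$, the measure $(1-t)\nu+t\mu$ lies in the closure of $\{\lambda\in\mathcal E:\lambda(B(M,L))\le1/4\}$.*

*Then every open set $U$ of positive measure for some member of $\mathcal E$ contains a point of $G_K\setminus\limsup_nZ_n$.*

*Proof.* As in Sigmund's construction, choose $\kappa_j\in K$ such that $d(\kappa_j,\kappa_{j+1})\to0$ and every tail of $(\kappa_j)$ is dense in $K$. To do so, take a sequence with dense tails and join its $i$-th term to the next by a finite $1/i$-chain in the connected set $K$.

Divide the positive integers into consecutive finite stages. Stage $j$ has length $\ell_j\ge1$, chosen so that $(1-t_*/j)^{\ell_j}\le1/j$. For $k$ in stage $j$, put $\mu_k=\kappa_j$ and $t_k=t_*/j$.

We construct $\nu_k\in\mathcal E$, open sets $U_k$ and increasing integers $N_k$ with
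$$\nu_k(U_k\cap\mathcal G(\nu_k,t_k,N_k))>0.\tag{2}$$
For $\nu\in\mathcal E$ and $r>0$, assumption (a) and the ergodic theorem give $\nu(\mathcal G(\nu,r,N))\to1$ as $N\to\infty$. So we can start with $U_1=U$, any $\nu_1\in\mathcal E$ with $\nu_1(U)>0$, and a large $N_1$.

Suppose (2) holds. Lemma 1 and (b) give $\nu_{k+1}\in\mathcal E$ such that
$$d(\nu_{k+1},(1-t_k)\nu_k+t_k\mu_k)<t_k^2\tag{3}$$
and $\nu_{k+1}(U_k\cap\mathcal G(\nu_k,9t_k,N_k))>0$. Choose $N_{k+1}>N_k$ so large that
$$F=U_k\cap\mathcal G(\nu_k,9t_k,N_k)\cap\mathcal G(\nu_{k+1},t_{k+1},N_{k+1})$$
has positive $\nu_{k+1}$-measure. The set $F$ lies in the open set
$$V_k=\{x\in U_k:\ d(E_n(x),\nu_k)<9t_k\text{ and }x\notin Z_n\text{ for }N_k\le n<N_{k+1}\}.$$
Write $V_k$ as a countable union of open balls of diameter less than $1/k$ whose closures lie in $V_k$. Let $U_{k+1}$ be one that meets $F$ in positive $\nu_{k+1}$-measure. This gives (2) for $k+1$.

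By completeness there is a point $x\in\bigcap_kV_k\subset U$. It avoids $Z_n$ for all $n\ge N_1$. Since $t_k\to0$, the sequences $(E_n(x))$ and $(\nu_k)$ have the same limit points.

For $k$ in stage $j$, (3) gives
$$d(\nu_{k+1},\kappa_j)-t_k\le(1-t_k)\big(d(\nu_k,\kappa_j)-t_k\big).$$
Hence the measure produced by the last step of stage $j$ is within $2/j$ of $\kappa_j$. By the same inequality, throughout stage $j+1$ we have
$$d(\nu_k,\kappa_{j+1})\le2/j+d(\kappa_j,\kappa_{j+1}).$$
So $(\nu_k)$ and $(\kappa_j)$ have the same set of limit points, namely $K$. ∎

**Proof of Theorem A.** Apply Proposition 2 with every $Z_n$ empty and $t_*=1/4$. Assumption (a) is trivial, and (b) follows from convexity of $\overline{\mathcal E}$. ∎

## 3. Entropy at finite resolution

From now on $X$ is compact. Put $\rho_n(x,y)=\max_{i<n}\rho(T^ix,T^iy)$. A set is *$(n,\varepsilon)$-separated* if its distinct points satisfy $\rho_n>\varepsilon$.

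Write $H$ for Shannon entropy, $H_2$ for the binary entropy function, and $D(P\|Q)=\sum P\log(P/Q)$ for relative entropy. Relative entropy is nonnegative, additive over products, and convex in $Q$. If $Q'\le aQ$, then $D(P\|Q)\le D(P\|Q')+\log a$.

Let $\Phi=(\phi_a)_{a\in A}$ be a finite continuous partition of unity. Its *mesh* is the largest diameter of a set $\{\phi_a>0\}$. Put $b=\log(2|A|)$. Regard $\phi(x)$ as a probability vector on $A$, and define
$$P_x^n=\phi(x)\otimes\phi(Tx)\otimes\cdots\otimes\phi(T^{n-1}x).$$
For any Borel probability measure $\sigma$ on $X$, let
$$I_n(\sigma)=H\Big(\int P_x^n\,d\sigma\Big)-\int H(P_x^n)\,d\sigma=\min_Q\int D(P_x^n\|Q)\,d\sigma.\tag{4}$$
The minimum is over probability vectors on $A^n$ and is attained at $\int P_x^n\,d\sigma$. The quantity $I_n(\sigma)$ is continuous in $\sigma$. It is the mutual information between $x\sim\sigma$ and the *output* $Y\sim P_x^n$.

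For invariant $\mu$ the outputs form a stationary process, whose law depends continuously and affinely on $\mu$. Define
$$h_\Phi(\mu)=\lim_n\frac{I_n(\mu)}n=\inf_n\frac{I_n(\mu)}n.$$
This is the entropy rate of the output process minus $\int H(\phi(x))\,d\mu$. Hence $h_\Phi:\mathcal M_T\to[0,b]$ is affine and upper semicontinuous. Like every bounded affine upper semicontinuous function, it equals its average over the ergodic decomposition.

This entropy comes from [GLW]; see also [PU]. We prove the further facts that we need. The first uses the averaging trick from Misiurewicz's proof of the variational principle.

**Lemma 3.** *Let $\mu\in\mathcal M_T$ and $\eta>0$. There are a continuous $g:X\to[0,b]$ with $\int g\,d\mu<h_\Phi(\mu)+\eta$, a constant $C$, and probability vectors $Q_n$ on $A^n$ such that*
$$D(P_x^n\|Q_n)\le\sum_{i<n}g(T^ix)+C\qquad\text{for all }x\text{ and }n.$$

*Proof.* Let $Q$ be the average of $\int P_x^m\,d\mu$ and the uniform vector on $A^m$. Put $g(x)=D(P_x^m\|Q)/m$. Then $g$ is continuous, $0\le g\le b$, and $\int g\,d\mu\le(I_m(\mu)+\log2)/m$. Fix $m$ so that this is less than $h_\Phi(\mu)+\eta$.

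For $0\le r<m$, let $Q_{n,r}$ be the product of copies of $Q$ on the intervals $[i,i+m)\subset[0,n)$ with $i\equiv r\pmod m$, and of uniform vectors on the remaining coordinates. Fewer than $2m$ coordinates remain, so
$$D(P_x^n\|Q_{n,r})\le m\sum_{i<n,\ i\equiv r}g(T^ix)+2mb.$$
Take $Q_n=\frac1m\sum_rQ_{n,r}$ and use convexity. ∎

**Lemma 4.**

1. *For every $\eta>0$ there are $\varepsilon>0$ and probability vectors $\tilde P_y^n$ such that $P_x^n\le e^{\eta n}\tilde P_y^n$ whenever $\rho_n(x,y)\le\varepsilon$.*
2. *$\sup_\Phi h_\Phi(\mu)=h(\mu)$.*
3. *If $n_k\to\infty$ and probability measures $\sigma_k$ satisfy $\int E_{n_k}\,d\sigma_k\to\mu$, then $\limsup_kI_{n_k}(\sigma_k)/n_k\le h_\Phi(\mu)$.*
4. *Let $\Phi$ have mesh at most $\varepsilon$ and let $c>h_\Phi(\mu)$. There is $r>0$ such that, for all large $n$, every $(n,\varepsilon)$-separated subset of $X_n(\mu,r)=\{x:d(E_n(x),\mu)<r\}$ has at most $e^{cn}$ points.*

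*Proof.* (1) Define $\theta$ by $1+|A|\theta=e^\eta$. Choose $\varepsilon$ so that $\rho(x,y)\le\varepsilon$ implies $\phi_a(x)\le\phi_a(y)+\theta$ for all $a$. Define $\tilde P_y^n$ in the same way as $P_y^n$, using the partition of unity $e^{-\eta}(\phi_a+\theta)$.

(2) Take $\eta,\varepsilon$ as in (1) and a finite Borel partition $\xi$ into sets of diameter at most $\varepsilon$. Choose a point $y_F$ in each atom $F$ of $\xi^n=\bigvee_{i<n}T^{-i}\xi$. Using $Q=\sum_F\mu(F)\tilde P^n_{y_F}$ in (4) gives $I_n(\mu)\le\eta n+H_\mu(\xi^n)$. Thus $h_\Phi\le h$.

Conversely, let $\xi=(F_a)_{a\in A}$ be any finite Borel partition and let $0<\theta<1/2$. Choose compact sets $F_a'\subset F_a$ of total measure greater than $1-\theta$, and a partition of unity with $\phi_a=1$ on $F_a'$. Each output symbol differs from the corresponding symbol of the $\xi$-name with probability at most $\theta$. The data processing and Fano inequalities give
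$$I_n(\mu)\ge H_\mu(\xi^n)-n\big(H_2(\theta)+\theta\log|A|\big).$$
Since $\theta$ and $\xi$ are arbitrary, $\sup_\Phi h_\Phi\ge h$.

(3) The limit $\mu$ is invariant. By (4) and Lemma 3, the upper limit is at most $\int g\,d\mu<h_\Phi(\mu)+\eta$, for any $\eta>0$.

(4) Otherwise there are $n_k\to\infty$ and $(n_k,\varepsilon)$-separated subsets of $X_{n_k}(\mu,1/k)$ with more than $e^{cn_k}$ points. Let $\sigma_k$ be uniform on the $k$-th set. Its points have output distributions with disjoint supports, so $I_{n_k}(\sigma_k)>cn_k$. This contradicts part (3). ∎

## 4. Proof of Theorem B

The main step is a maximal inequality for entropy which is uniform in the measure $\lambda$. The covering argument is in the style of Ornstein and Weiss [OW].

**Lemma 5.** *Let $Z_n$ be closed sets and $R_n$ probability vectors on $A^n$ with $D(P_x^n\|R_n)\le sn$ for all $x\in Z_n$. Let $\nu$ be ergodic with $c=h_\Phi(\nu)>s$, and let $t>0$. Then there is a continuous $u:X\to[0,b]$ with $\int u\,d\nu<t$ such that, for every $M$ and all sufficiently large $L$,*
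$$(c-s)\lambda(B(M,L))\le c-h_\Phi(\lambda)+\int u\,d\lambda+t\qquad\text{for all }\lambda\in\mathcal M_T.$$

*Proof.* Apply Lemma 3 to $\nu$ with $\eta=t/2$. By the $L^1$ ergodic theorem there is $\ell$ such that
$$u=\Big(\frac1\ell\sum_{j<\ell}g\circ T^j-c\Big)^+$$
satisfies $\int u\,d\nu<t$. Replacing $g$ by its average over $\ell$ iterates changes any Birkhoff sum by at most $\ell b$. So, after enlarging $C$,
$$D(P_x^n\|Q_n)\le cn+\sum_{i<n}u(T^ix)+C.\tag{5}$$

Fix $L'\ge L\ge2$ and put $B'=\bigcup_{j<M}\bigcup_{L\le n\le L'}T^{-j}Z_n$. A *pattern* is a family of disjoint integer intervals in $[0,N)$, each of length at least $L$. A pattern has at most $N/L$ intervals and is determined by the sets of their first and last elements. Hence there are at most $\exp(2NH_2(1/L))$ patterns.

To each pattern associate a product measure on $A^N$. Use $R_n$ on each pattern interval of length $n$, and $Q_n$ on each maximal complementary interval of length $n$. Let $\bar Q$ be the average of these measures over all patterns.

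Given $x$, build a pattern by scanning from $i=0$ for as long as $i\le N-M-L'$. If $T^ix\notin B'$, advance to $i+1$. Otherwise choose $j<M$ and $n\in[L,L']$ with $T^{i+j}x\in Z_n$, add the interval $[i+j,i+j+n)$, and advance to $i+j+n$.

Let $S$ be the union of the chosen intervals. Every visit to $B'$ up to time $N-M-L'$ occurs in $S$ or in the $M$ places preceding a chosen interval. Therefore
$$|S|\ge\sum_{i<N}1_{B'}(T^ix)-MN/L-M-L'.$$
Comparing $\bar Q$ with the measure of this pattern and using (5), we get
$$D(P_x^N\|\bar Q)\le2NH_2(1/L)+cN-(c-s)|S|+\sum_{i<N}u(T^ix)+C(N/L+1).$$
Insert the bound on $|S|$, integrate against $\lambda$, divide by $N$, and let $N\to\infty$. By (4),
$$h_\Phi(\lambda)\le c-(c-s)\lambda(B')+\int u\,d\lambda+2H_2(1/L)+\frac{C+(c-s)M}L.$$
For large $L$ the last two terms sum to at most $t$, independently of $\lambda$ and $L'$. Let $L'\to\infty$. ∎

Recall that $h_{\rm top}(F)=\lim_{\varepsilon\to0}h_{\rm top}(F,\varepsilon)=\sup_{\varepsilon>0}h_{\rm top}(F,\varepsilon)$. Here $h_{\rm top}(F,\varepsilon)$ is the infimum of those $s\ge0$ such that, for every $q$, the set $F$ has countable covers by closed $\rho_{n_i}$-balls of radius $\varepsilon$, with all orders $n_i\ge q$ and with $\sum_ie^{-sn_i}$ arbitrarily small.

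**Upper bound.** Fix $\varepsilon>0$ and $\Phi$ of mesh at most $\varepsilon$. Let $\mu\in K$ and $c>h_\Phi(\mu)$, and take $r$ from Lemma 4(4). For every $q$ we have $G_K\subset\bigcup_{n\ge q}X_n(\mu,r)$. For large $n$, a maximal separated set gives a cover of $X_n(\mu,r)$ by at most $e^{cn}$ closed $\rho_n$-balls of radius $\varepsilon$. Thus $h_{\rm top}(G_K,\varepsilon)\le c$. It follows that
$$h_{\rm top}(G_K)\le\sup_\Phi\inf_Kh_\Phi.$$

**Lower bound.** Suppose, for a contradiction, that for some $\Phi$ there are numbers with
$$h_{\rm top}(G_K\cap U)<s_0<s<c_0<\inf_Kh_\Phi.$$
Take $\varepsilon$ from Lemma 4(1) with $\eta=s-s_0$. For each $q\ge1$, cover $G_K\cap U$ by closed balls of radius $\varepsilon$ and orders $n_i\ge q$, with $\sum_ie^{-s_0n_i}\le2^{-q}$. Together these covers contain at most $e^{s_0n}$ balls of order $n$. Let $Z_n$ be the union of those balls. It is closed, and
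$$G_K\cap U\subset\limsup_nZ_n.\tag{6}$$
Let $R_n$ be the average of $\tilde P_y^n$ over the centres $y$ of those balls, or any probability vector if there are none. For $x\in Z_n$ we have $P_x^n\le e^{sn}R_n$, so Lemma 5 applies.

We verify the assumptions of Proposition 2 with
$$\mathcal E=\{\nu\text{ ergodic}:h_\Phi(\nu)>c_0\},\qquad t_*=\min\Big(\frac14,\frac{c_0-s}{8b+12}\Big).$$
Let $\nu\in\mathcal E$ and $c=h_\Phi(\nu)$. Lemma 5 with $\lambda=\nu$ and $M=1$ gives $(c-s)\nu(\limsup Z_n)\le2t$ for every $t>0$. This proves (a).

For (b), fix $\mu\in K$, $t\le t_*$ and $M$. Take $u$ and any sufficiently large $L$ from Lemma 5. The measure $\lambda_0=(1-t)\nu+t\mu$ satisfies
$$h_\Phi(\lambda_0)>c_0,\qquad c-h_\Phi(\lambda_0)<(b+1)t,\qquad\int u\,d\lambda_0<(b+1)t.$$
By (ED), it is a limit of ergodic measures $\lambda$ satisfying the same three inequalities. These measures belong to $\mathcal E$, and Lemma 5 gives
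$$\lambda(B(M,L))\le\frac{(2b+3)t}{c_0-s}\le\frac14.$$
This proves (b).

Finally, take $\mu\in K$ and an invariant $\mu'$ with $\mu'(U)>0$. For small $\theta>0$, the measure $(1-\theta)\mu+\theta\mu'$ gives positive mass to $U$ and has $h_\Phi>c_0$. By (ED), some member of $\mathcal E$ gives positive mass to $U$. Proposition 2 now produces a point contradicting (6).

The statement about $G_\mu$ follows from Lemma 4(2). ∎

**Remark 6.** The value in Theorem B can be smaller than $\inf_Kh$. Consider the shift on $[0,1]^{\mathbb N_0}$. It has specification, so it satisfies (ED) by Theorem C. Let $\beta$ be the fair Bernoulli measure on $\{0,1/2\}^{\mathbb N_0}$, and let $p_k\to\beta$ be periodic-orbit measures on this subshift. For $k\ge2$, let $\mu_k$ be the law of $x+x'/k$, where $x\sim p_k$ and $x'\sim\beta$ are independent.

Then $\mu_k\to\beta$. The union $K$ of the segments $[\beta,\mu_k]$ is compact and connected, and $h\equiv\log2$ on $K$. For any $\varepsilon>0$ and large $k$, almost every orbit of $\mu_k$ stays $\varepsilon$-close to the orbit of one of finitely many points. By Lemma 4(1) and (4), $h_\Phi(\mu_k)\to0$ for every $\Phi$. Hence $h_{\rm top}(G_K)=0$.

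## 5. Proof of Theorem C

### Case 1

Uniform separation [PS2] implies the following statement, which is all we use. For every $\eta>0$ there is $\varepsilon>0$ such that, for every ergodic $\nu$, every $r>0$ and all large $n$, the set $X_n(\nu,r)$ contains an $(n,\varepsilon)$-separated set with at least $e^{n(h(\nu)-\eta)}$ points.

By Lemma 4, every partition of unity $\Psi$ of mesh at most $\varepsilon$ then satisfies
$$h-\eta\le h_\Psi\le h\tag{7}$$
on ergodic measures. By ergodic decomposition, (7) holds on all of $\mathcal M_T$. Hence $h$ is bounded and $\sup_\Psi\inf_Kh_\Psi=\inf_Kh$.

Fix $\Phi$. The product partition of unity $\Phi\otimes\Psi=(\phi_a\psi_{a'})$ also has mesh at most $\varepsilon$. By (7), the function $h-h_\Phi$ is a uniform limit of functions $h_{\Phi\otimes\Psi}-h_\Phi$. If $(Y_i,Y_i')$ is the output process of $\mu$ for $\Phi\otimes\Psi$, subadditivity gives
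$$h_{\Phi\otimes\Psi}(\mu)-h_\Phi(\mu)=\inf_n\frac1nH(Y'_0,\dots,Y'_{n-1}\mid Y_0,\dots,Y_{n-1})-\int H(\psi(x))\,d\mu.$$
This is an infimum of continuous functions of $\mu$. Consequently $h-h_\Phi$ is upper semicontinuous.

Choose ergodic $\nu_k\to\mu$ with $\liminf h(\nu_k)\ge h(\mu)$. Writing $h_\Phi=h-(h-h_\Phi)$, we get $\liminf h_\Phi(\nu_k)\ge h_\Phi(\mu)$. Upper semicontinuity of $h_\Phi$ now gives (ED). ∎

### Case 2

Both hypotheses imply the following tracing property with gaps.

> **(TG)** For every $\varepsilon>0$ there are arbitrarily large $n$ such that every sequence $(x_i)_{i\ge0}$ in $X$ admits $y\in X$ and integers $\tau_i\ge0$ with $\tau_{i+1}\ge\tau_i+n$ and
> $$\limsup_k\frac{\tau_k}{kn}<1+\varepsilon,\qquad\limsup_k\frac1{kn}\sum_{i<k}\sum_{j<n}\rho(T^{\tau_i+j}y,T^jx_i)<\varepsilon.$$

For the approximate product property, apply its definition with $\varepsilon/3$.

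Suppose instead that $(X_0,T^r)$ has ASP. Let $n=qr$, and choose $a_i\in[0,r)$ with $x_i'=T^{a_i}x_i\in X_0$. Concatenate the $T^r$-orbit segments of length $q+1$ starting at the points $x_i'$. For any given $\delta$, this is a $\delta$-average pseudo-orbit once $q$ is large. By ASP and uniform continuity of $T,\dots,T^{r-1}$, for all large $q$, independently of $(x_i)$, there is $y$ with
$$\limsup_k\frac1{k(n+r)}\sum_{i<k}\sum_{j<n+r}\rho(T^{i(n+r)+j}y,T^jx_i')<\frac\varepsilon4.$$
Put $\tau_0=0$ and $\tau_i=i(n+r)-a_i$ for $i\ge1$. The two upper limits in (TG) are at most $1+r/n$ and $(1+r/n)\varepsilon/4+r/n$. So (TG) holds.

It remains to prove that **(TG) implies (ED)**. As in the usual proofs of entropy density [PS1], we trace independent choices of orbit segments.

Fix $\mu$, $\Phi$ and $0<\varepsilon<1$. Below, $o(1)$ denotes a quantity that tends to $0$ with $\varepsilon$, uniformly in $n$ and for all sufficiently large $k$.

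*Step 1: a random tracing point.* Choose $n$ in (TG) with $\log(2en)<\varepsilon n$. By continuity there is a finitely supported probability measure $\sigma$, close to $\mu$, such that
$$I_n(\sigma)\ge n(h_\Phi(\mu)-\varepsilon),\qquad d\Big(\int E_n\,d\sigma,\mu\Big)<\varepsilon.$$
Let $x_0,x_1,\dots$ be independent with law $\sigma$. Put $w_{in+j}=T^jx_i$ for $0\le j<n$, and let $N=\lfloor(1+\varepsilon)kn\rfloor$.

Call $(x_0,\dots,x_{k-1})$ *traceable* if there are $y$ and successive disjoint intervals $[\tau_i,\tau_i+n)\subset[0,N)$, $i<k$, for which the average error displayed in (TG) is less than $\varepsilon$. By (TG), all sufficiently long prefixes of any sequence are traceable. So the probability of traceability tends to $1$ as $k\to\infty$.

Choose $y$ and $(\tau_i)$ as functions of the prefix. For untraceable prefixes take any $y$ and $\tau_i=in$. Let $\sigma_k$ be the law of $y$. Define
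$$\pi(in+j)=\tau_i+j,\qquad w_p'=T^{\pi(p)}y\quad(p<kn).$$
For large $k$ we have $\frac1{kn}\sum_p\mathbb E\rho(w_p,w_p')\le2\varepsilon$.

If $F$ is continuous on $X^2$ and vanishes on the diagonal, then for each $\alpha>0$ there is $C_\alpha$ with $|F|\le\alpha+C_\alpha\rho$. For each fixed such $F$ we therefore have
$$\frac1{kn}\sum_{p<kn}\mathbb E|F(w_p,w_p')|=o(1).\tag{8}$$

Let $\Gamma$ be the complement of the image of $\pi$ in $[0,N)$, so that $|\Gamma|\le\varepsilon kn$. Let $\lambda\in\mathcal M_T$ be a limit point of $\int E_N\,d\sigma_k$ as $k\to\infty$.

*Step 2: the entropy of $\lambda$.* Conditionally on the prefix, draw $Y\sim P_y^N$ and $W\sim\bigotimes_{p<kn}\phi(w_p)$. Couple them coordinate by coordinate so that $W_p\ne Y_{\pi(p)}$ with conditional probability at most $\|\phi(w_p)-\phi(w_p')\|_1$.

The map $\pi$ has at most $\binom Nk\le(2en)^k\le e^{\varepsilon kn}$ possible values. By (8), Fano's inequality and concavity of $H_2$,
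$$H(W)\le H(Y)+H(\pi)+\sum_{p<kn}H(W_p\mid Y_{\pi(p)})\le H(Y)+kn\,o(1).$$
By (8) and the bound on $|\Gamma|$,
$$\sum_{q<N}\mathbb EH(\phi(T^qy))\le\sum_{p<kn}\mathbb EH(\phi(w_p))+kn\,o(1).$$
Independence of the blocks gives $H(W)-\sum_p\mathbb EH(\phi(w_p))=kI_n(\sigma)$. Hence $I_N(\sigma_k)\ge kI_n(\sigma)-kn\,o(1)$. By Lemma 4(3),
$$h_\Phi(\lambda)\ge h_\Phi(\mu)-o(1).\tag{9}$$

*Step 3: the ergodic components of $\lambda$.* By the law of large numbers there is $\ell$, independent of $k$, such that
$$\mathbb E\,d\Big(\frac1\ell\sum_{q=p}^{p+\ell-1}\delta_{w_q},\mu\Big)<2\varepsilon\qquad\text{for all }p.$$
One $\ell$ suffices because this expectation depends only on $p$ modulo $n$.

Let $p\le kn-\ell$. Every element of $[\pi(p),\pi(p)+\ell)$ belongs to $\Gamma$ or to $\pi([p,p+\ell))$. Therefore
$$d\Big(E_\ell(T^{\pi(p)}y),\frac1\ell\sum_{q=p}^{p+\ell-1}\delta_{w_q}\Big)\le\frac{|\Gamma\cap[\pi(p),\pi(p)+\ell)|}\ell+\frac1\ell\sum_{q=p}^{p+\ell-1}d(\delta_{w_q},\delta_{w_q'}).$$
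Summed over $p$, the right side is at most $|\Gamma|+\sum_{q<kn}d(\delta_{w_q},\delta_{w_q'})$. At most $|\Gamma|+\ell$ times in $[0,N)$ are not of the form $\pi(p)$ with $p\le kn-\ell$. Taking expectations, using (8), and letting $k\to\infty$, we obtain
$$\int d(E_\ell(x),\mu)\,d\lambda(x)=o(1).$$
Let $\lambda=\int\nu\,d\omega(\nu)$ be the ergodic decomposition. By convexity, $d(\nu,\mu)\le\int d(E_\ell(x),\mu)\,d\nu(x)$. Thus
$$\int d(\nu,\mu)\,d\omega(\nu)=o(1).\tag{10}$$

*Step 4: conclusion.* Suppose that for some $\alpha>0$ every ergodic $\nu$ with $d(\nu,\mu)<\alpha$ has $h_\Phi(\nu)\le h_\Phi(\mu)-\alpha$. By (10), the other ergodic measures have $\omega$-measure $o(1)$. Since $h_\Phi$ is bounded,
$$h_\Phi(\lambda)=\int h_\Phi\,d\omega\le h_\Phi(\mu)-\alpha+o(1).$$
For small $\varepsilon$ this contradicts (9). Together with upper semicontinuity of $h_\Phi$, this proves (ED). ∎

## 6. Proof of Theorem D

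Let $T$ be the shift on $\{0,1,2\}^{\mathbb N_0}$, with $\rho(x,y)=2^{-\min\{i:x_i\ne y_i\}}$. Extend each sequence by $x_i=0$ for $i<0$. Put $J_l=[2^l,2^{l+1})\cap\mathbb Z$. Let $c_l=1$ for even $l$ and $c_l=2$ for odd $l$.

For $p\in\mathbb Z$, say that $x$ *matches* $(p,l)$ if more than two thirds of its symbols on $p+J_l$ equal $c_l$. For $1\le k<m$, say that $x$ has a *$(k,m)$-obstruction at $p$* if

- $x$ matches $(p,l)$ for every $k\le l\le m$, and
- $x$ has $k$ consecutive nonzero symbols within $p+J_m$.

Let $\Sigma$ be the set of sequences with no obstruction. It is closed, since each obstruction depends on finitely many coordinates. Replacing symbols by $0$ never creates a match or an obstruction, so $\Sigma$ is shift-invariant. It contains $1^\infty$ and $2^\infty$, because an obstruction requires both nonzero symbols.

**Mixing and periodic points.** Let $u_1,u_2,\dots$ be words of $\Sigma$ of length at most $a$, and let $n_i\ge3a$. We claim that $u_10^{n_1}u_20^{n_2}\cdots\in\Sigma$.

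An interval meeting $q\ge2$ of the words contains at most $qa$ nonzero symbols and at least $3(q-1)a\ge qa$ zeros. So a matched interval meets only one word and has length less than $3a/2$. An obstruction would therefore occupy an interval of length less than $3a$, which meets just one $u_i$. It would give an obstruction in $u_i0^\infty\in\Sigma$, which is impossible. The claim implies mixing and density of periodic points.

**AASP fails.** Put $x^{(i)}=c_l^\infty$ for $i\in J_l$, and $x^{(0)}=1^\infty$. The jumps of this sequence have density zero. Suppose $y\in\Sigma$ traces it with error $0$. Then $y_i=c_l$ for all but $o(2^l)$ indices $i\in J_l$. So there is $k\ge1$ such that $y$ matches $(0,l)$ for all $l\ge k$. For large $m$, the sequence $y$ also has $k$ consecutive nonzero symbols in $J_m$. This is an obstruction, a contradiction.

**ASP holds.** Fix integers $m_0>R\ge2$ and put $\ell=2^{m_0+1}$. Let $(x^{(i)})$ be a $\delta$-average pseudo-orbit in $\Sigma$, and set $w_i=x_0^{(i)}$.

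Call $p\ge0$ *good* if $w_{p+j}=x_j^{(p)}$ for all $0\le j<\ell$. Let $\mathcal B$ consist of all other integers, including the negative ones. An index $p\ge0$ is good whenever $\rho(Tx^{(i)},x^{(i+1)})\le2^{-\ell}$ for $p\le i<p+\ell$. Hence $\mathcal B$ has upper density at most $\ell2^\ell\delta$ in $\mathbb N_0$.

Let $P$ be the set of $p\in\mathbb Z$ such that $w$ matches $(p,l)$ for all $R\le l\le m_0$. We claim that no two elements $p,p+j$ of $P$ satisfy $2^R\le j\le2^{m_0}$. Otherwise choose $l\in(R,m_0]$ with $2^{l-1}\le j\le2^l$. Then $p+j+J_{l-1}\subset p+J_l$. So on $p+J_l$ more than one third of the symbols equal $c_{l-1}$ and more than two thirds equal $c_l$, which is impossible.

Every interval of length $2^{m_0}$ therefore contains at most $2^R$ elements of $P$. Thus $P+J_R$ has upper density at most $2^{2R-m_0}$.

Obtain $y$ from $w$ by putting $0$ on
$$R\mathbb Z\ \cup\ (P+J_R)\ \cup\ (\mathcal B+[0,\ell)).$$
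Suppose $y$ has a $(k,m)$-obstruction at $p$. Then $w$ has the same obstruction. Also $k<R$, because $y$ vanishes on $R\mathbb Z$.

- If $m\ge m_0$, then $p\in P$. So $y$ vanishes on $p+J_R$ and does not match $(p,R)$, a contradiction.
- If $m<m_0$, the obstruction lies in $[p,p+\ell)$. If $p$ were good, the point $x^{(p)}\in\Sigma$ would have an obstruction. So $p\in\mathcal B$ and $y$ vanishes on $[p,p+\ell)$, again a contradiction.

Thus $y\in\Sigma$. Finally,
$$\rho(T^iy,x^{(i)})\le\sum_{j\ge0}2^{-j}1_{\{y_{i+j}\ne w_{i+j}\}}+2^{-\ell}+1_{\mathcal B}(i).$$
The tracing error is therefore at most
$$2\Big(\frac1R+2^{2R-m_0}+\ell^22^\ell\delta\Big)+2^{-\ell}+\ell2^\ell\delta.$$
This is less than any given $\varepsilon>0$ if we choose $R$ large, then $m_0$ large, and then $\delta$ small. ∎
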